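# On the classification of complete Kähler-Liouville manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$-dimensional Kähler manifolds carrying $n$ linearly independent hermitian Killing tensors that commute as endomorphisms. These tensors are automatically in involution, so a complete manifold of this kind is a Kähler-Liouville manifold in Kiyohara's sense. We determine all of them up to covering, assuming neither compactness nor any nondegeneracy condition. For type (A) no covering is needed. A compact Kähler-Liouville manifold is a toric variety exactly when its fundamental group is finite.

**Contents**

Introduction
Notations and preliminary remarks

1. Local calculus on $M^0$
2. Continuation of the local data
3. Structure of $M^1$
4. Conditions along $M-M^1$
5. Existence and classification
6. The compact case

## Introduction

The geodesic flow of the Fubini-Study metric on $\mathbf CP^n$ can be integrated by $n$ Killing vector fields together with $n$ integrals that are hermitian forms in the momenta. Kiyohara [13] took the hermitian integrals as a definition. A *Kähler-Liouville manifold* is a complete Kähler manifold $M$ of complex dimension $n$, with an $n$-dimensional space $\mathcal F$ of fibrewise quadratic functions on $T^*M$, such that:

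1. $\mathcal F$ contains the energy $E$;
2. $\mathcal F$ is Poisson commutative;
3. the elements of $\mathcal F$ are hermitian;
4. they are simultaneously diagonalizable at each point;
5. their values at some point span an $n$-dimensional space.

Under a nondegeneracy condition called *type (A)*, he found an $n$-dimensional commutative algebra of infinitesimal automorphisms that makes the geodesic flow integrable. His main global theorem says that a compact manifold of type (A) is a toric variety.

Compact surfaces were studied by Igarashi [12]. In [14] Kiyohara dropped type (A) for compact manifolds satisfying another nondegeneracy condition, properness, and showed that they fibre over local products of Riemann surfaces. The subject is closely tied to h-projective equivalence [15] and to hamiltonian 2-forms. The latter were classified locally in [3] and on compact manifolds in [4], and complete noncompact examples are constructed in [5]. Separations of variables on complex space forms are classified locally in [8].

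Here we remove type (A), properness and compactness together. The results are as follows.

**1 (Proposition 1.1, Theorem 2.1).** *On a connected Kähler manifold, complete or not, a space $\mathcal F$ of hermitian Killing tensors that commute as endomorphisms has dimension at most $n$. If the dimension is $n$, then (1), (2) and (5) hold automatically.*

**2 (Theorem 2.1).** *Let $\dim\mathcal F=n$. Let $r$ be the number of joint eigendistributions whose orthogonal complement is integrable and totally geodesic. Then $M$ has an $(n-r)$-dimensional commutative algebra of hamiltonian Killing fields commuting with $\mathcal F$. Type (A) is the case $r=0$.*

**3 (Theorem 5.2, the main theorem).** *The metric completions of the explicit metrics (1.7), with data satisfying (A1)–(A4) of Section 4, are Kähler-Liouville manifolds. Every Kähler-Liouville manifold that is simply connected or of type (A) is one of them.*

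The data are a forest, some constants, functions of one variable on intervals, and an auxiliary manifold $P$. For type (A), $P$ is the quotient of $\mathbf R^n$ by a discrete subgroup. In general it is built from surfaces and three-dimensional Sasakian manifolds (Proposition 3.3). The remaining Kähler-Liouville manifolds are quotients of the simply connected ones; we do not list the deck groups.

**4 (Theorem 6.1).** *The universal covering of a compact Kähler-Liouville manifold is a tower of projectivized sums of line bundles over a product of at most $r$ Riemann surfaces. The manifold itself is a toric variety if and only if its fundamental group is finite. This is always so for type (A).*

The list is larger than that of [13] even for compact manifolds of type (A). Example 6.2 shows that Theorem 3.1 (1) of that preprint needs an additional hypothesis. Our proofs do not rely on its results.

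Several ingredients come from earlier work. For type (A), the relation (1.3), the forest and the Stäckel system (1.9) are Kiyohara's. The metric (1.7) iterates the ansatz of [3]. The proof of Proposition 1.1 follows the real case [2], where automatic involutivity is also known [7]. The smoothness criterion of Section 5 is that of toric Kähler geometry [10], [1], [4]. Collapsing Fubini-Study factors occur in [4], and the polynomial relation in (A3) appears in [8] as the condition for constant holomorphic curvature.

Section 1 gives the normal form on a small open set. Section 2 spreads it over $M$ by an identity principle. Sections 3 and 4 derive the consequences of completeness, and Section 5 shows that these conditions are also sufficient. Section 6 treats compact manifolds.

## Notations and preliminary remarks

$(M,g,I)$ is a connected Kähler manifold of complex dimension $n$. We put $\omega=g(I\cdot,\cdot)$ and $\operatorname{sgrad}=I\operatorname{grad}$. Symmetric 2-tensors are identified with endomorphisms and with quadratic functions on $T^*M$. Traces are taken over $\mathbf C$.

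The $(1,0)$-part of $\nabla$ is written $\nabla'$. A *Killing potential* is a real function $v$ with $\nabla'\nabla'v=0$. Equivalently, $\operatorname{sgrad}v$ is a holomorphic Killing field.

A closed set $\Sigma\subset M$ is *thin* if it is a countable union of submanifolds of real codimension at least two. Proper analytic subsets are thin. The complement of a thin set is dense and connected, and its length metric is the restriction of that of $M$.

**Lemma 0.1.** *Let $\Sigma$ be thin.*

1. *A Killing tensor or Killing potential that vanishes on a nonempty open set is zero.*
2. *Killing tensors and Killing potentials on $M-\Sigma$ extend smoothly to $M$.*
3. *If $M$ is simply connected, a local system of Killing potentials on $M-\Sigma$ consists of germs of Killing potentials on $M$.*

*Proof.* Both equations are of finite type. Their solutions correspond, through their jets, to the parallel sections of a smooth connection on a vector bundle over $M$ (see [9]; for potentials, use the identity expressing $\nabla^2Y$ by the curvature and the Killing field $Y$). This gives (1).

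In a coordinate ball take a point outside $\Sigma$, and transport the given section from it along rays. The result is smooth. It agrees with the given section on the rays that miss $\Sigma$, and these are dense. This proves (2). In (3), the same argument extends the parallel subbundle spanned by the local system. The extension is flat by continuity, hence trivial. ∎

**Lemma 0.2.** *A hermitian Killing tensor $F$ satisfies $\nabla'\nabla'F=0$. In particular $\operatorname{tr}F$ is a Killing potential.*

*Let $S$ be a tensor field formed from $g$, $I$ and hermitian Killing tensors by linear combinations, products, contractions and $\nabla'$. If $S$ vanishes on a nonempty open set, then $S=0$.*

*Proof.* For vectors of type $(1,0)$, the Killing equation says that $(\nabla_ZF)(W,\bar V)$ is skew in $Z,W$. The curvature has type $(1,1)$, so $(\nabla^2_{U,Z}F)(W,\bar V)$ is also symmetric in $U,Z$. It therefore vanishes.

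By Leibniz' rule, $(\nabla')^kS=0$ for some $k$. The conjugate of $(\nabla')^{k-1}S$ is then a holomorphic section of a tensor bundle, where $T^{0,1}M$ is identified with $(T^{1,0}M)^*$. It vanishes on an open set, hence everywhere. Now descend on $k$. ∎

A *forest* $\mathcal A$ is a partition of $\{1,\dots,n\}$ into *nodes*, with a partial order in which the nodes below any given node are totally ordered. For a node $\alpha$:

- $|\alpha|$ is its cardinality;
- $\mathfrak n(\alpha)$ is the set of its immediate successors, or *children*;
- $\bar\alpha$ is the union of the nodes $\beta\succeq\alpha$, and $N_\alpha=\#\bar\alpha$.

Some of the nodes with $N_\alpha=1$ are declared *free*, and each of these is identified with its only index. All other nodes, and their indices, are *toric*. Let $m$ be the number of toric indices.

Given variables $h_i$ ($i$ toric) and constants $e_\beta$ ($\beta$ not minimal), put, for toric $\alpha$,
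$$p_\alpha(t)=\prod_{i\in\alpha}(t-h_i),\qquad v_\alpha(t)=u_\alpha p_\alpha(t),\qquad \rho_i=u_\alpha p_\alpha'(h_i)\quad(i\in\alpha).$$
Here $u_\alpha=1$ for minimal $\alpha$, and $u_\beta=\epsilon_\beta v_\alpha(e_\beta)$ for $\beta\in\mathfrak n(\alpha)$. The number $\epsilon_\beta$ is the sign of $p_\alpha(e_\beta)$, which will be constant on the domains considered. For free $\alpha$ put $\rho_\alpha=u_\alpha$.

Let $\mu=(x_1,\dots,x_m)$ be the list of non-leading coefficients of the $v_\alpha$. Let $\mathcal V$ be the space of affine functions of $\mu$. It contains every $u_\alpha$ and every $v_\alpha(t)$. Put $\mathfrak k=\mathcal V/\mathbf R$, and write $Y_v$ for the class of $v$.

## 1. Local calculus on $M^0$

Let $\mathcal F$ be a space of hermitian Killing tensors that commute as endomorphisms. Let $M^0$ be the open dense set where the number of joint eigenspaces is locally constant. Locally on $M^0$ these eigenspaces form smooth complex subbundles $D_i$. We write $f_i$ for the eigenvalue of $F\in\mathcal F$ on $D_i$.

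**Proposition 1.1.** *There are 1-forms $\kappa_{ij}$ $(i\ne j)$, vanishing on $D_j^\perp$ and independent of $F$, such that*
$$df_i=\sum_{j\ne i}(f_j-f_i)\kappa_{ij}.\tag{1.1}$$
*We have $\dim\mathcal F\le n$. If equality holds, the $D_i$ are complex lines and $(f_1,\dots,f_n)$ can be prescribed at any point of $M^0$. Moreover, on a connected open subset of $M^0$, every Killing tensor that is scalar on each $D_i$ then comes from $\mathcal F$.*

*Proof.* For sections $X,Y,Z$ of $D_i,D_j,D_k$,
$$(\nabla_XF)(Y,Z)=(Xf_j)g(Y,Z)+(f_j-f_k)g(\nabla_XY,Z).$$
The cyclic sum vanishes. On $(X,X,X)$ this gives $Xf_i=0$. On $(X,X,Y)$ with $j\neq i$ it gives (1.1), where
$$\kappa_{ij}(Y)|X|^2=2g(\nabla_XX,Y).$$
The value $\kappa_{ij}(Y)$ does not depend on $X$, because $f_i\neq f_j$ for some $F$.

By (1.1) and Lemma 0.1, $F$ is determined by its eigenvalues at one point. The other assertions follow by counting dimensions. ∎

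From now on $\dim\mathcal F=n$. Type (A) means that, at some point of $M^0$, every $j$ has an $i\neq j$ with $\kappa_{ij}\ne0$. In the notation of [13], $\kappa_{ij}=d\log a_i|_{D_j}$.

**Lemma 1.2.** *For $X\in D_i$ and a section $Y$ of $D_j$, $j\ne i$,*
$$\nabla_XY\equiv-\tfrac12\bigl(\kappa_{ij}(Y)X-\kappa_{ij}(IY)IX\bigr)\mod D_j.\tag{1.2}$$
*For distinct $i,j,k$, the forms $\kappa_{ik}$ and $\kappa_{jk}$ are linearly dependent at each point.*

*Proof.* Put $\Gamma(X,Y,Z)=g(\nabla_XY,Z)$ for arguments in three different eigenbundles. Since the $f_i$ are arbitrary at a point, the Killing equation says that $\Gamma$ is cyclically invariant. Also $\Gamma(X,IY,Z)=-\Gamma(X,Y,IZ)$. Moving $I$ three times around the cycle gives $\Gamma=0$. The $D_i$-component of $\nabla_XY$ follows from the formula for $\kappa_{ij}$. This proves (1.2).

Let $X$ be a unit section of $D_j$. By (1.1), $X(IXf_i)-IX(Xf_i)$ is $f_j-f_i$ times a function independent of $F$. At a given point, take $f_k=1$ and all other eigenvalues zero. We obtain $\kappa_{ik}([X,IX])=0$. The $D_k$-component of $[X,IX]$ is $I\kappa_{jk}^\sharp$, so the second assertion follows. ∎

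Take nowhere zero $(1,0)$-fields $Z_i$ in $D_i\otimes\mathbf C$. Put
$$z_{ij}=\kappa_{ij}(Z_j),\qquad w_{ij}=Z_jf_i=(f_j-f_i)z_{ij}.$$
By (1.2) there are functions $\gamma_{ij}$ with
$$\nabla_{Z_i}Z_i=\gamma_{ii}Z_i,\qquad\nabla_{Z_i}Z_j=\gamma_{ij}Z_j-z_{ij}Z_i\quad(i\ne j).$$

**Lemma 1.3.** *For distinct $i,j,k$,*
$$z_{ij}z_{ik}=z_{ij}z_{jk}+z_{ik}z_{kj}.\tag{1.3}$$
*For $i\neq k$,*
$$(Z_j-\gamma_{jk})w_{ik}=\begin{cases}-z_{jk}w_{ij}&(j\ne i,k),\\-z_{ik}w_{ki}&(j=i),\\0&(j=k).\end{cases}\tag{1.4}$$

*Proof.* The tensor $T(Z,W)=(\nabla_ZF)W$ on $T^{1,0}M$ is skew, and
$$T(Z_k,Z_i)=w_{ik}Z_i-w_{ki}Z_k.$$
By Lemma 0.2, $(\nabla_{Z_j}T)(Z_k,Z_i)=0$. The $Z_i$-component of this equation is (1.4). For $j\ne i,k$, its $Z_j$-component is
$$z_{ji}(w_{jk}-w_{ik})=z_{jk}(w_{ji}-w_{ki}).$$
Taking $f_i=1$ and the other eigenvalues zero gives (1.3), with $i$ and $j$ interchanged. ∎

A *separating system* on a connected open subset of $M^0$ consists of a forest, functions $h_i$ and constants $e_\beta$ such that, at every point:

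- **(S1)** $0\ne\operatorname{grad}h_i\in D_i$ and $(\nabla dh_i)(Z_i,Z_i)=0$;
- **(S2)** the roots of $p_\alpha$ are simple and differ from $e_\beta$ for $\beta\in\mathfrak n(\alpha)$;
- **(S3)** $\kappa_{ij}=-d\log|\rho_i|$ on $D_j$, for all $i\neq j$.

**Proposition 1.4.** *Some nonempty open set $U$ carries a separating system in which every node with $N_\alpha=1$ is free.*

*Proof.* Choose a small ball $U\subset M^0$ on which each $\kappa_{ij}$ vanishes either identically or nowhere. We shrink it when necessary. By Lemma 1.2, the $Z_j$ can be chosen so that all $z_{ij}$ are real.

Write $j\preceq i$ if $j=i$ or $\kappa_{ij}\ne0$. By (1.3) this relation is transitive, and any two predecessors of an index are comparable. Its equivalence classes therefore form a forest.

Fix a node $\alpha$. The equations (1.1) with $i\notin\bar\alpha$ form a closed system. Hence, if these $f_i$ vanish at one point, they vanish on $U$. We consider only such $F$.

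For $k\prec\alpha$, (1.3) shows that $\kappa_{ik}$ is independent of $i\in\bar\alpha$. So the differences $f_i-f_j$ $(i,j\in\bar\alpha)$ also satisfy a closed linear system. We obtain $E_\alpha\in\mathcal F$ whose eigenvalues are $0$ off $\bar\alpha$ and a function $u_\alpha>0$ on $\bar\alpha$, where
$$d\log u_\alpha=-\sum_{k\prec\alpha}\kappa_{ik}\qquad(i\in\bar\alpha).\tag{1.5}$$

Now suppose $N_\alpha\ge2$. We look for $F$ such that, for each $k\in\bar\alpha$, the function $w_{ik}$ is independent of $i\in\bar\alpha-\{k\}$.

For $k\in\bar\alpha$ and $j\notin\bar\alpha$ we have $z_{jk}=0$. So by (1.4) the differences $w_{ik}-w_{lk}$, with indices in $\bar\alpha$, satisfy a homogeneous linear system along the $Z_j$. They are real, so they satisfy the conjugate system along the $\bar Z_j$. It is thus enough to make them vanish at one point.

Fix $j\in\alpha$. At that point prescribe $f_j=0$ and $f_i=1/z_{ij}$ for $i\in\bar\alpha-\{j\}$. Then $w_{ij}=-1$, and (1.3) gives $w_{ik}=z_{jk}/z_{kj}$ for $k\ne j$, as required. Call this tensor $C_\alpha$.

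Put $\phi_i=f_i/u_\alpha$ for $F=C_\alpha$. The forms $\eta_k=(\phi_k-\phi_i)\kappa_{ik}$ do not depend on $i\in\bar\alpha-\{k\}$. They are nonzero for $k\in\alpha$ and zero for $k\in\bar\alpha-\alpha$. Also $d\phi_i=\sum_{k\in\bar\alpha-\{i\}}\eta_k$. Hence the functions
$$\xi_i=\phi_i-\frac1{N_\alpha-1}\sum_{k\in\bar\alpha}\phi_k$$
satisfy
$$d\xi_i=-\eta_i,\qquad\phi_i=\xi_i-\sum_{k\in\bar\alpha}\xi_k,\qquad\kappa_{ik}=\frac{d\xi_k}{\xi_i-\xi_k}\quad(k\in\alpha).\tag{1.6}$$

Put $h_i=\xi_i$ for $i\in\alpha$. For $\beta\in\mathfrak n(\alpha)$ and $i\in\bar\beta$, the function $\xi_i$ is constant. By the last formula it depends only on $\beta$, and we call it $e_\beta$.

By (1.5) and (1.6), the $E_\alpha$ can be scaled so that the $u_\alpha$ are the functions defined in the preliminary section. Then (S2) and (S3) hold.

Finally, normalize $Z_kh_k=1$ for $k\in\alpha$. For $C_\alpha$ we have $w_{ik}=-u_\alpha$, and $Z_ku_\alpha=0$. So (1.4) gives $\gamma_{kk}=0$, which completes (S1). ∎

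We now describe the metrics. A *base* is a manifold $P$ with the following structure:

- a pointwise free infinitesimal action of $\mathfrak k$;
- an invariant $\mathfrak k$-valued 1-form $\theta=\sum_a\theta_aY_{x_a}$ with $\theta(Y)=Y$;
- an invariant splitting of $\ker\theta$ into oriented euclidean plane fields $(D_\alpha,g_\alpha,\omega_\alpha)$, one for each free $\alpha$.

We require that the splitting makes each local orbit space a riemannian product of surfaces, and that
$$d\theta=\sum_{\alpha\text{ free}}\omega_\alpha\otimes Y_{u_\alpha}.$$

The base is *complete* if it is connected and $\sum\theta_a^2+\sum g_\alpha$ is complete. The action then integrates, and we put
$$\Lambda_p=\{Y\in\mathfrak k:\exp(2\pi Y)p=p\}.$$
Without free nodes, a complete base is simply $\mathfrak k/2\pi\Lambda$ for a discrete subgroup $\Lambda$.

Let $B$ be a product of open intervals, with coordinates $h_i$, on which (S2) holds. Let $\Theta_i(h_i)$ be smooth functions with $\rho_i\Theta_i>0$. On $B\times P$ put
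$$\begin{gathered}g=G+\sum_{a,b}H(x_a,x_b)\theta_a\theta_b+\sum_{\alpha\text{ free}}u_\alpha g_\alpha,\qquad G=\sum_{i\text{ toric}}\frac{\rho_i}{\Theta_i(h_i)}dh_i^2,\\ \omega=\sum_adx_a\wedge\theta_a+\sum_{\alpha\text{ free}}u_\alpha\omega_\alpha,\end{gathered}\tag{1.7}$$
where $H(v,w)=G^{-1}(dv,dw)$. The Jacobian of $h\mapsto\mu$ is block triangular. Vandermonde's formula shows that it is invertible and that
$$\det H=\prod_{\alpha\text{ toric}}u_\alpha^{|\alpha|}\prod_{i\text{ toric}}|\Theta_i(h_i)|.\tag{1.8}$$

**Proposition 1.5.** *For any separating system, $\mathcal V$ consists of Poisson commuting Killing potentials. The Kähler structure is locally of the form (1.7), with*
$$Y_v=\operatorname{sgrad}v,\qquad\Theta_i=\rho_i|dh_i|^2,\qquad\partial_i=\frac{\partial}{\partial h_i}=\frac{\operatorname{grad}h_i}{|dh_i|^2}.$$

*Proof.* Normalize $Z_kh_k=1$ for toric $k$. Then $\gamma_{kk}=0$. The equation $[Z_j,Z_k]h_k=0$ gives $\gamma_{jk}=-z_{kj}$ for $j\neq k$. For a function $v$ of the $h_i$, it follows that
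$$\nabla dv(Z_k,Z_k)=\partial_k^2v,\qquad\nabla dv(Z_j,Z_k)=\partial_j\partial_kv+z_{kj}\partial_kv+z_{jk}\partial_jv.$$
The components with a free index vanish.

Take $v=v_\alpha(t)=\pm\prod_{j\preceq\alpha}(t_j-h_j)$, where the constant $t_j$ depends only on the node of $j$. Clearly $\partial_k^2v=0$. For the mixed component there are three cases.

- If $j,k\preceq\alpha$ lie in one node, then $z_{jk}=1/(h_j-h_k)$, and the component vanishes by partial fractions.
- If $j\prec k\preceq\alpha$, then $z_{kj}=1/(t_j-h_j)$ and $z_{jk}=0$, so it vanishes.
- If $j$ or $k$ is not $\preceq\alpha$, each term vanishes.

So $\mathcal V$ consists of Killing potentials. They commute because $\omega(\operatorname{grad}h_i,\operatorname{grad}h_j)=0$.

The fields $\operatorname{grad}v$ and $\operatorname{sgrad}v$ therefore all commute, and they span $\mathcal D=\bigoplus_{i\text{ toric}}D_i$. The fields $\partial_i$ span the same integrable distribution as the gradients and are dual to the $dh_j$. Hence they commute too.

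For $Y\in D_j$ with $j\ne i$, we have $Y|dh_i|^2=\kappa_{ij}(Y)|dh_i|^2$. So $Y\Theta_i=0$ by (S3). Since $\Theta_i$ is also $\mathfrak k$-invariant, it is locally a function of $h_i$.

Let $\alpha$ be free. Then all $\kappa_{i\alpha}$ vanish, so $D_\alpha^\perp$ is integrable and totally geodesic by (1.2). Condition (S3) says that $g_\alpha=g|_{D_\alpha}/u_\alpha$ descends to its local leaf space.

It follows that $\mathcal D$ is totally geodesic. The hessians of the elements of $\mathcal V$ thus preserve $\mathcal D$ and $\mathcal D^\perp$. Hence the flows of $\mathfrak k+I\mathfrak k$ preserve $\mathcal D^\perp$.

Let $\theta$ be the orthogonal projection to the $\mathfrak k$-orbits. It is invariant under these flows, so $\mathcal D$ lies in the kernel of $d\theta$. In particular the $\partial_i$ preserve $\theta$, as well as the $g_\alpha$. We now have (1.7), and the formula for $d\theta$ follows from $d\omega=0$. ∎

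**Proposition 1.6.** *Conversely, (1.7) is a Kähler structure. It carries a space $\mathcal F$ satisfying (1)–(5), with eigenbundles $\langle\partial_i,I\partial_i\rangle$ and $D_\alpha$. This space commutes with $\mathfrak k$, and together they give $n+m$ integrals that are independent almost everywhere.*

*Proof.* The form $\omega$ is closed. The polynomial $v_\alpha(t)$ is affine in $\mu$ and vanishes at $t=h_i$, where $dv_\alpha(t)=-\rho_idh_i$. So in the coordinates $\mu$, the metric $G$ is the hessian of
$$-\sum_{\alpha}\sum_{i\in\alpha}\int^{h_i}\frac{v_\alpha(t)}{\Theta_i(t)}\,dt.$$
The $(1,0)$-forms $\sum_bG_{ab}dx_b+\sqrt{-1}\,\theta_a$ therefore have differentials of type $(1,1)$. Together with the $(1,0)$-forms of the surfaces they span all $(1,0)$-forms. Hence $I$ is integrable.

Let $g_i^*$ be the part of the cometric belonging to $D_i$, and put $Q_i=\rho_ig_i^*$. For toric $i\in\alpha$,
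$$Q_i=\Theta_i(h_i)\,\partial_i^2+\frac{(Y_{v_\alpha(t)})^2|_{t=h_i}}{\Theta_i(h_i)}.$$
For free $\alpha$, $Q_\alpha$ is the horizontal lift of the cometric of $g_\alpha$. Thus $\{Q_i,Q_j\}=\{Q_i,h_j\}=0$ for $i\ne j$, and $\mathfrak k$ commutes with all these functions.

Put $E_\alpha=Q_\alpha$ for free $\alpha$. For toric $\alpha$, working downwards, define a polynomial $F_\alpha(t)=E_\alpha t^{|\alpha|-1}+\cdots$ by
$$F_\alpha(h_i)+\sum_{\beta\in\mathfrak n(\alpha)}\frac{\epsilon_\beta E_\beta}{h_i-e_\beta}=Q_i\qquad(i\in\alpha).\tag{1.9}$$

The coefficients and the free $E_\alpha$ are $n$ functions $F_j$ that solve an invertible system $\sum_jb_{ij}(h_i)F_j=Q_i$, whose free rows are constant. Then $\sum_jb_{ij}dF_j$ is $dQ_i$ plus, for toric $i$, a multiple of $dh_i$. These covectors are pairwise orthogonal for the Poisson tensor, so the $F_j$ commute.

Divide (1.9) by $\rho_i$ and sum over $i\in\alpha$. This gives
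$$\frac{E_\alpha}{u_\alpha}=\sum_{i\in\alpha}g_i^*+\sum_{\beta\in\mathfrak n(\alpha)}\frac{E_\beta}{u_\beta}.$$
Hence $2E$ is the sum of the $E_\alpha$ over the minimal nodes. Independence is seen by restricting the $Q_i$ and $\mathfrak k$ to a cotangent space. ∎

## 2. Continuation of the local data

Call a separating system *global* if $\mathcal V$ extends to a space of Killing potentials on $M$ and the system is defined on all of
$$M^1=\{q\in M:\operatorname{rank}d\mu_q=m\}.$$
Whenever $\mathcal V$ extends, the extended potentials commute by Lemma 0.1 (1). So $M-M^1$ is the set where the holomorphic fields $Y_{x_a}$ are dependent over $\mathbf C$. It is therefore thin.

**Theorem 2.1.** *Let $M$ be a connected Kähler manifold, not necessarily complete. Let $\mathcal F$ be an $n$-dimensional space of hermitian Killing tensors commuting as endomorphisms. Then the system of Proposition 1.4 extends to a global one.*

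*Consequently $\mathcal F$ satisfies (1)–(5). If $r$ is the number of free nodes, then $\mathfrak k$ is an $(n-r)$-dimensional commutative algebra of hamiltonian Killing fields on $M$. Together, $\mathcal F$ and $\mathfrak k$ give $2n-r$ commuting integrals, independent almost everywhere. Type (A) is equivalent to $r=0$.*

*Proof.* The tensors $E_\alpha$ and $C_\alpha$ are defined on all of $M$. Extend $u_\alpha$ as $\operatorname{tr}E_\alpha/N_\alpha$. By Lemma 0.2 this is a Killing potential, and $E_\alpha^2=u_\alpha E_\alpha$ everywhere. So $E_\alpha$ vanishes wherever $u_\alpha$ does.

Suppose that $du_\alpha\ne0$ at a zero of $u_\alpha$. Then the first integral $E_\alpha$ vanishes on all geodesics crossing a real hypersurface. These fill an open subset of $TM$, so $E_\alpha=0$, which is false.

Hence the zeros of all the $u_\alpha$ lie in the thin set
$$\Sigma=\bigcup_{\alpha\text{ not minimal}}\{du_\alpha=0\}.$$
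In particular $u_\alpha>0$ on $M-\Sigma$. On this set define
$$\pi_\alpha=\frac{E_\alpha}{u_\alpha}-\sum_{\beta\in\mathfrak n(\alpha)}\frac{E_\beta}{u_\beta},\qquad A_\alpha=\frac1{u_\alpha}\Bigl(C_\alpha-\frac{\operatorname{tr}C_\alpha}{N_\alpha-1}\Bigr)\pi_\alpha,$$
the latter for toric $\alpha$. On $U$, $\pi_\alpha$ is the projection onto $\bigoplus_{i\in\alpha}D_i$, and $A_\alpha$ has the eigenvalues $h_i$ there.

After clearing denominators, Lemma 0.2 carries polynomial identities among these tensors and their $\nabla'$-derivatives from $U$ to $M-\Sigma$. We obtain the following on $M-\Sigma$.

- The $\pi_\alpha$ are mutually orthogonal projections of rank $|\alpha|$.
- Let $p_\alpha$ be the characteristic polynomial of $A_\alpha$ on $\operatorname{im}\pi_\alpha$. Its coefficients are polynomials in the $\operatorname{tr}A_\alpha^k$. With $v_\alpha=u_\alpha p_\alpha$, we have $\nabla'\nabla'v_\alpha(t)=0$ and $u_\beta=\epsilon_\beta v_\alpha(e_\beta)$.
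- $\operatorname{tr}C_\alpha=-(N_\alpha-1)u_\alpha(\operatorname{tr}A_\alpha+\text{const})$.
- For all $k\ge0$,
$$\partial\operatorname{tr}A_\alpha^{k+1}=(k+1)(\partial\operatorname{tr}A_\alpha)\circ A_\alpha^k\pi_\alpha.\tag{2.1}$$

By Lemma 0.1 the potentials extend to $M$. Clearly $M^1\subset M-\Sigma$.

On $M^1$, the polynomial $p_\alpha$ has only real roots, and its coefficients define a submersion. So the roots are simple. Numbered in the same order as on $U$, they are smooth functions $h_i$ with $dh_i\neq0$. Condition (S2) holds because $u_\beta>0$.

The tensors $E_\alpha$ and $C_\alpha$ now have $n$ joint eigenlines $D_i$, so $M^1\subset M^0$. By (2.1) and Vandermonde's formula, $\operatorname{grad}h_i\in D_i$. The equation $\nabla dv_\alpha(t)(Z_i,Z_i)=0$ gives the rest of (S1).

Let $i\in\alpha$. Applying (1.1) to $E_\alpha$ gives (S3) for $j\notin\bar\alpha$. Applying it to the $E_\beta$, $\beta\in\mathfrak n(\alpha)$, gives (S3) for $j\in\bar\alpha-\alpha$. For $j\in\alpha$, apply it to $C_\alpha$, whose eigenvalue on $D_i$ is $u_\alpha(\text{const}-\sum_{k\in\alpha-\{i\}}h_k)$.

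So the system is global. The other assertions hold on $M^1$ by Propositions 1.1, 1.5 and 1.6, and on $M$ by density. ∎

By (1.2) and (S3), this $r$ is the number described in the introduction. Some such defect must be allowed: a product of $n$ closed hyperbolic surfaces has $r=n$ and no Killing field.

## 3. Structure of $M^1$

In Sections 3 and 4, $M$ is complete.

**Proposition 3.1.** *For a global separating system, $M^1$ is isomorphic to $B\times P$ with the structure (1.7), where $P$ is a complete base.*

*Proof.* Let $C$ be a compact connected piece of a level set of $h_i$ in $M^1$. Suppose that the $\partial_i$-trajectory of one point of $C$ exists up to time $T$ inclusive. We claim that all trajectories from $C$ do.

Let $T'\le T$, and assume that the flow is defined on $C$ for all times less than $T'$. Since $d\Theta_i\wedge dh_i=0$, the function $\Theta_i$ is constant on each image of $C$. So $h_i$ and $\Theta_i$ take the same values along all the trajectories as along the given one. The other $h_j$ and $\Theta_j$ are constant along each trajectory.

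Thus $|\partial_i|^2=\rho_i/\Theta_i$ stays bounded, and each trajectory has a limit in $M$ at time $T'$. By (1.8), $\det H$ stays away from zero, so the limit lies in $M^1$. By compactness the flow of $C$ continues past $T'$. This proves the claim. The same argument applies to negative times.

Hence the range of $h_i$ on a maximal trajectory, and the function $\Theta_i$ on that range, are locally independent of the trajectory. As $M^1$ is connected, they are the same for all trajectories.

Let $B$ be the product of these ranges, and let $P$ be a level set of $h=(h_i)$. The commuting flows identify $B\times P$ with $M^1$. In particular $P$ is connected. It is closed in $M$, because $\det H$ is a positive constant on it. So it is complete. ∎

**Proposition 3.2.** *If $M$ is simply connected or of type (A), it has a global separating system in which $u_\alpha>0$ on all of $M$ for every free $\alpha$.*

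*Proof.* For type (A) there is no free node. Let $M$ be simply connected, and suppose that $\alpha$ is free and $u_\alpha(q)=0$.

Let $K_\alpha$ be the curvature of $g_\alpha$, which is a function on $P$. The formulas of Gauss and O'Neill for the level sets of $h$ show that the sectional curvature of $D_\alpha$ in $M$ is
$$\frac{K_\alpha}{u_\alpha}-\Bigl(\frac14+\frac34\Bigr)|d\log u_\alpha|^2.\tag{3.1}$$

The function $u_\alpha\ge0$ has nonzero hessian at $q$, since $Y_{u_\alpha}$ is a nonzero Killing field vanishing there. So there are points $(h^k,p_k)\to q$ in $M^1$ at which $|du_\alpha|^2/u_\alpha$ stays away from zero. This quotient depends only on $h$.

The sequence $h^k$ is Cauchy for $G$. Hence $(h^k,p)$ converges in $M$ for every $p\in P$, and (3.1) is bounded along it. It follows that
$$K_\alpha(p)=\lim_{k\to\infty}\frac{|du_\alpha|^2}{u_\alpha}(h^k).$$
So $K_\alpha$ is a positive constant.

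Locally $g_\alpha$ is thus the metric of a round sphere. Let $y$ be the pull-back of a first spherical harmonic. Where $dy\ne0$, declaring $\alpha$ toric with $h_\alpha=y$ gives a separating system. Indeed, the hessian of $y$ on $D_\alpha$ is the one computed on the sphere, and no $\rho_i$ changes.

By Proposition 1.5, the functions $u_\alpha y$ form a local system of Killing potentials on $M^1$. By Lemma 0.1 (3), a nonzero one is defined on all of $M$. We obtain a global system, on $M^1-\{dy=0\}$, with one free node fewer. Repeat this step as long as necessary. ∎

The next proposition describes the complete bases. Sasakian structures are normalized so that the differential of the contact form is the transverse area form.

**Proposition 3.3.** *The universal covering of a complete base is*
$$\Bigl(\mathfrak k\times\prod_{\alpha\text{ free}}S_\alpha\Bigr)\Big/\mathbf R^s.$$
*Here $S_\alpha$ is complete and simply connected. It is a surface if $\alpha$ is minimal. Otherwise it is a Sasakian 3-manifold, with contact form $\eta_\alpha$ and Reeb field $\zeta_\alpha$. The group $\mathbf R^s$ is generated by the fields $\zeta_\alpha-Y_{u_\alpha}$, and $\theta$ pulls back to $dY+\sum\eta_\alpha Y_{u_\alpha}$.*

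*Proof.* Let $\hat P\to P$ be the bundle of tuples of unit vectors, one in each $D_\alpha$. For each $\alpha$, lift the three standard vector fields on the unit tangent bundle of $g_\alpha$ into $\ker\theta$, and adjoin $Y_{u_\alpha}$.

These fields are complete on $\hat P$ and span an integrable distribution. Fields belonging to different nodes commute, by the formula for $d\theta$. So the groups $G_\alpha$ generated by their flows commute with one another.

Fix $\hat p\in\hat P$. The map
$$(Y,(\varphi_\alpha\hat p)_\alpha)\mapsto\exp(Y)\Bigl(\prod_\alpha\varphi_\alpha\Bigr)\hat p\qquad(\varphi_\alpha\in G_\alpha)$$
is then well defined and smooth on $\mathfrak k\times\prod G_\alpha\hat p$. Let $S_\alpha$ be the universal covering of the quotient of $G_\alpha\hat p$ by the rotations of $D_\alpha$. It is complete and has the stated structure.

We obtain a submersion $\mathfrak k\times\prod S_\alpha\to\tilde P$ whose kernel is spanned by the $\zeta_\alpha-Y_{u_\alpha}$. Declare these fields orthonormal and orthogonal to $\mathfrak k\oplus\bigoplus D_\alpha$. The map becomes a riemannian submersion with complete total space, hence a fibre bundle [11]. Its fibres are connected because $\tilde P$ is simply connected. ∎

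## 4. Conditions along $M-M^1$

Consider data as in (1.7), with $P$ complete. Write $B=\prod\operatorname{int}J_i$, where each interval $J_i$ may or may not contain its finite ends. The data are *admissible* if the following four conditions hold.

**(A1)** $\Theta_i$ is smooth on $J_i$ and has a simple zero at each end that belongs to $J_i$. At every other end, finite or not, the integral
$$\int\sqrt{(1+|t|)^{|\alpha|-1}/|\Theta_i(t)|}\;dt\qquad(i\in\alpha)\tag{4.1}$$
diverges.

**(A2)** Suppose that two intervals $J_i,J_j$ of one node have a common end $c$. Then one of the following holds:

- $c\in J_i\cap J_j$, and $\Theta_i,\Theta_j$ join to a smooth function near $c$;
- at least one of $\int\sqrt{|t-c|/|\Theta_i|}\,dt$ and $\int\sqrt{|t-c|/|\Theta_j|}\,dt$ diverges at $c$.

**(A3)** Call $\beta\in\mathfrak n(\alpha)$ *collapsing* if $e_\beta\in J_i$ for some $i\in\alpha$. In this case $\beta$ is toric, and no other child of $\alpha$ has the same constant. Moreover there is a monic polynomial $\Pi$ of degree $|\beta|+1$, with distinct real roots, such that:

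- the $J_j$ $(j\in\beta)$ are the closed intervals between consecutive roots;
- $\Theta_j=-|\Theta_i'(e_\beta)|\,\Pi$ for $j\in\beta$;
- $\Pi(e_\gamma)=0$ for $\gamma\in\mathfrak n(\beta)$.

For an end $c\in J_i$ with $i\in\alpha$, put
$$L_{\alpha,c}=-\frac{2v_\alpha(c)}{\Theta_i'(c)}\in\mathcal V.$$
This function is positive on $B$. We call it a *facet function* unless $c=e_\beta$ for a child $\beta$ of $\alpha$.

**(A4)** If distinct facet functions $L_1,\dots,L_k$ have a common zero in $\prod J_i$, then $Y_{L_1},\dots,Y_{L_k}$ are part of a $\mathbf Z$-basis of $\Lambda_p$, for every $p\in P$.

Now take the system of Proposition 3.2. Define $J_i$ by adding to the range of $h_i$ those ends at which (4.1) converges. We shall show that these data are admissible.

The set $\Omega=\mu(B)$ is an open convex polyhedron. Indeed, it is defined by $u_\alpha>0$ and by prescribing the sign of $v_\alpha(c)$ at each finite end $c$. An *$h_i$-line* is a curve in $B$ along which only $h_i$ varies. The map $\mu$ is affine on each such line.

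For free $\alpha$, the bundle $D_\alpha=\operatorname{im}E_\alpha$ is smooth on $M$. So $\mathcal D$ extends to a totally geodesic complex foliation of $M$. Fix $p\in P$, and let $N$ be the leaf containing $B\times\{p\}$. It is a complete Kähler manifold of dimension $m$. The set $N\cap M^1$ is the complement of a proper analytic subset of $N$, so it is connected. It therefore equals $B\times K$, where $K=\mathfrak k/2\pi\Lambda_p$.

**Lemma 4.1.** *For $q\in N$ there are $k\ge0$ and affine coordinates $x_1,\dots,x_m\in\mathcal V$, vanishing at $q$, with the following properties.*

1. *$Y_{x_1},\dots,Y_{x_k}$ span the isotropy algebra at $q$ and are part of a basis of $\Lambda_p$.*
2. *Near $\mu(q)$, we have $\Omega=\{x_1,\dots,x_k>0\}$.*
3. *Near $\mu(q)$, $H$ is smooth on $\bar\Omega$, and straight segments in $\Omega$ have finite $G$-length. For $a,b\le k$, $H(x_a,x_b)=2\delta_{ab}x_a+O(|x|^2)$.*

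*Proof.* Let $k$ be the dimension of the stabilizer $K_q$. This group acts faithfully on $T_qN$. It acts trivially on the complex span of the tangent space of the orbit, which has dimension $m-k$. So it embeds in $U(k)$ as a $k$-dimensional abelian subgroup, and is therefore a maximal torus.

The equivariant Darboux theorem gives symplectic coordinates on $\mathbf C^k\times T^*\mathbf R^{m-k}$ near $q$ in which the potentials are $x_a=|z_a|^2/2$ for $a\le k$ and the momenta for $a>k$. Since $K_q$ is connected, (1) holds.

The regular points near $q$ are mapped onto the intersection of the open orthant with a ball. At the boundary of the orthant $\det H$ tends to zero, so this boundary misses $\Omega$. Convexity of $\Omega$ now gives (2).

Invariant smooth functions are smooth in $x$, by Whitney's theorem on even functions [16]. The remaining statements in (3) are read off in the coordinates. ∎

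**Proposition 4.2.** *Conditions (A1) and (A3) hold.*

*Proof.* Let $i\in\alpha$, and suppose that (4.1) converges at the end $c$. This means that the $h_i$-lines have finite length towards $c$. Such a line, placed in $B\times\{p\}$, converges to a point $q\in N$. Along it $u_\alpha$ is constant and $v_\alpha$ converges, so $c$ is finite.

Near $\mu(q)$ the simple root $h_i$ is a smooth function of $\mu$. So $\Theta_i=\rho_iH(h_i,h_i)$ is smooth up to $c$, by Lemma 4.1.

The function $v=|v_\alpha(c)|\in\mathcal V$ has a minimum at $q$, so $H(v,v)$ vanishes there. Along the line we thus have a finite limit
$$\sigma=\lim\frac{H(v,v)}v=\lim_{t\to c}\frac{|\Theta_i(t)|}{|t-c|}.$$
The second equality holds because the terms of $H(v,v)$ with index other than $i$ are $O(v^2)$. Hence $\Theta_i(c)=0$ and $|\Theta_i'(c)|=\sigma$.

Let $\mathcal B$ consist of the children $\beta$ of $\alpha$ with $e_\beta=c$ and of all nodes above them. It may be empty. We have $u_\gamma(q)=0$ for $\gamma\in\mathcal B$, so all these nodes are toric. Regard $\mathcal B$ as a forest in its own right, with $d$ indices and with objects $\mathcal V_{\mathcal B}$, $\Omega_{\mathcal B}$, $G_{\mathcal B}$, $H_{\mathcal B}$. Then $v\mathcal V_{\mathcal B}\subset\mathcal V$, and for $\lambda,\lambda'\in\mathcal V_{\mathcal B}$,
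$$H(v\lambda,v\lambda')=\lambda\lambda'H(v,v)+vH_{\mathcal B}(\lambda,\lambda').\tag{4.2}$$

The limit $\mu(q)$ of our line does not depend on the values of the variables of $\mathcal B$. Among the inequalities defining $\Omega$, only $v>0$ and those coming from $\mathcal B$ fail to be strict at $\mu(q)$. So, near $\mu(q)$, $\Omega$ is the product of $\mathbf R^{m-d-1}$ and the cone over $\Omega_{\mathcal B}$. This gives $k\le d+1$ in Lemma 4.1.

On the other hand, (4.2) shows that every $v\lambda$ is critical at $q$. So $k=d+1$, and $x_a=v\lambda_a$ for a basis $\lambda_1,\dots,\lambda_{d+1}$ of $\mathcal V_{\mathcal B}$. Divide (4.2) by $v$ and pass to the limit. Lemma 4.1 (3) gives
$$H_{\mathcal B}(\lambda_a,\lambda_b)=2\delta_{ab}\lambda_a-\sigma\lambda_a\lambda_b.\tag{4.3}$$

Write $1=\sum s_a\lambda_a$. Since $H_{\mathcal B}(1,\cdot)=0$, we get $s_a=\sigma/2$ for all $a$. Hence $\sigma>0$, which proves (A1). We also obtain
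$$\sum_a\lambda_a=\frac2\sigma,\qquad\Omega_{\mathcal B}=\{\lambda_a>0\text{ for all }a\},\qquad G_{\mathcal B}=\sum_a\frac{d\lambda_a^2}{2\lambda_a}.\tag{4.4}$$

Suppose $\mathcal B\ne\emptyset$. As $\Omega_{\mathcal B}$ is a simplex, all intervals of $\mathcal B$ are bounded. The intervals of a node $\gamma$ have at least $|\gamma|+1$ distinct ends. Each end $c'$ that is not the constant of a child gives a facet $v_\gamma(c')=0$, by the local description above. These facets are distinct.

If $\mathcal B$ has $l$ minimal nodes, the number of these facets is at least
$$\sum_{\gamma\in\mathcal B}(|\gamma|+1)-(\#\mathcal B-l)=d+l.$$
A simplex has only $d+1$ facets. So $\mathcal B$ has a single minimal node $\beta$, each $\gamma$ has exactly $|\gamma|+1$ ends, and the constants of its children are distinct ends. Moreover each $\lambda_a$ is a multiple of some $v_\gamma(c')$.

Let $\Pi$ be the monic polynomial whose roots are the ends at $\beta$. We can write $\lambda_a=\tau_ap_\beta(c_a)$, where $\Pi(c_a)=0$ and $\tau_a$ does not involve the variables of $\beta$. The functions $p_\beta(c')$, $\Pi(c')=0$, are linearly independent, and Lagrange's formula gives $\sum p_\beta(c')/\Pi'(c')=1$. Comparing with (4.4),
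$$\sum_{c_a=c'}\tau_a=\frac{2}{\sigma\Pi'(c')}.$$
For $j\in\beta$, (4.4) and the residue theorem now give
$$\frac{p_\beta'(h_j)}{\Theta_j(h_j)}=\sum_a\frac{\lambda_a}{2(c_a-h_j)^2}=\frac1\sigma\sum_{c'}\frac{p_\beta(c')}{\Pi'(c')(c'-h_j)^2}=-\frac{p_\beta'(h_j)}{\sigma\Pi(h_j)}.$$
So $\Theta_j=-\sigma\Pi$. In particular the $J_j$ are closed. This proves (A3). ∎

**Proposition 4.3.** *Condition (A2) holds.*

*Proof.* Let $J_i$ lie to the left of $c$, and suppose that both integrals converge. The curve $h_i=c-t$, $h_j=c+t$, with the other variables fixed, then has finite length as $t\to0$. It converges to a point $q\in N$.

The $h_i$-lines and $h_j$-lines running towards $c$ from points near the end of this curve stay near $\mu(q)$. They have finite length by Lemma 4.1. So $c\in J_i\cap J_j$, and $\Theta_i(c)=\Theta_j(c)=0$.

The function $s=h_i+h_j-2c$ is smooth in $\mu$ near $\mu(q)$. Consider the straight line in $\bar\Omega$ given by
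$$p_\alpha(t)=(t-c)(t-c-s)R(t),$$
with $R$ and the variables of the other nodes fixed. On it, for $s\ne0$,
$$u_\alpha\,s\,R(c+s)\,H(s,s)=\begin{cases}\Theta_i(c+s)&(s<0),\\\Theta_j(c+s)&(s>0).\end{cases}$$
The left side is smooth in $s$. ∎

The next lemma concerns arbitrary data. Put $\Delta=\mu(\prod J_i)$.

**Lemma 4.4.** *Assume (A1)–(A3), and let $x^0\in\Delta$. Then $u_\alpha(x^0)>0$ for free $\alpha$. The facet functions vanishing at $x^0$ can be taken as the first $k$ of a system of affine coordinates $x_1,\dots,x_m$. Near $x^0$,*
$$\Delta=\{x_1,\dots,x_k\ge0\},\qquad\Omega=\{x_1,\dots,x_k>0\},$$
*and*
$$G=H_0^{-1}+S,\qquad H=H_0+H_0S'H_0,\qquad H_0=\operatorname{diag}(2x_1,\dots,2x_k,1,\dots,1),\tag{4.5}$$
*with $S$ and $S'$ smooth on $\Delta$.*

*Proof.* Let $\dot p_\alpha(t)$ be the differential of $p_\alpha(t)$ for fixed $t$, and put $\ell_c=L_{\alpha,c}/u_\alpha$. Then $G=\sum u_\alpha G_\alpha$, where
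$$G_\alpha=\sum_{i\in\alpha}\frac{\dot p_\alpha(h_i)^2}{p_\alpha'(h_i)\Theta_i(h_i)},\qquad\text{and}\qquad\frac{d\ell_c^2}{2\ell_c}=-\frac{\dot p_\alpha(c)^2}{p_\alpha(c)\Theta'(c)}.\tag{4.6}$$

*Collapsing trees.* Let $\beta$ be collapsing, with $\sigma=|\Theta_i'(e_\beta)|$, and let $\mathcal B$ be the tree of nodes $\succeq\beta$. We claim that its facet functions form a basis of $\mathcal V_{\mathcal B}$ satisfying (4.4), and that $\Delta_{\mathcal B}$ is the closed simplex.

For a single node, this follows from Lagrange's formula and from the residue theorem applied to $\dot p^2/(p\Theta)$. Now suppose that the claim holds for $\mathcal B$. Put $L=L_{\alpha,e_\beta}=2u_\beta/\sigma$ and $L_a=u_\beta\lambda_a$. Then the $L_a$ are arbitrary nonnegative numbers with sum $L$, and
$$\frac{dL^2}{2L}+u_\beta G_{\mathcal B}=\sum_a\frac{dL_a^2}{2L_a}.\tag{4.7}$$
The children of a collapsing node are collapsing, so the claim follows by induction from the top. Formula (4.3) then holds, and it shows that $\det H_{\mathcal B}$ is a constant multiple of $\prod\lambda_a$.

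*Coordinates at $x^0$.* The nodes with $u_\gamma(x^0)=0$ form disjoint trees of the kind just treated. In particular none of them is free. As smooth coordinates near $x^0$, take the non-leading coefficients of $v_\gamma$ for these nodes, and those of $p_\alpha$ for the other toric nodes.

Fix a toric node $\alpha$ with $u_\alpha(x^0)>0$. Let $\mathcal C$ be the set of ends that are roots of $p_\alpha$ at $x^0$. Each $c\in\mathcal C$ is a simple or a double root, and a double root belongs to both adjacent intervals. The $d\ell_c$ $(c\in\mathcal C)$ are independent. A nearby polynomial has its roots in $\prod_{i\in\alpha}J_i$ exactly when these $\ell_c$ are nonnegative.

For $c\in\mathcal C$, write $p_\alpha=p_cR$, where $p_c$ is the monic factor whose roots are near $c$. By (A1) and (A2), $\Theta=(t-c)\psi$ with $\psi$ smooth and nonzero near $c$.

Take the terms of $G_\alpha$ that belong to the roots of $p_c$, and subtract $d\ell_c^2/2\ell_c$. By (4.6), the result is the divided difference of $\dot p_\alpha^2/(R\psi)$ at $c$ and these roots. It is smooth and symmetric in the roots, hence smooth in the coefficients of $p_c$ by [16]. Therefore
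$$u_\alpha G_\alpha-\sum_{c\in\mathcal C}\frac{dL_{\alpha,c}^2}{2L_{\alpha,c}}$$
is smooth. Also, $\prod_{i\in\alpha}|\Theta_i(h_i)|$ is comparable to $\prod_{c\in\mathcal C}L_{\alpha,c}$.

If $c\in\mathcal C$ is the constant of a child, replace $L_{\alpha,c}$ by the $L_a$, using (4.7). This gives the description of $\Delta$ and $\Omega$ and the smoothness of $S$. By (1.8), it also shows that $\det H$ is comparable to $x_1\cdots x_k$.

So $\det(1+SH_0)=\det H_0/\det H$ does not vanish at $x^0$, and we may take $S'=-(1+SH_0)^{-1}S$. ∎

**Proposition 4.5.** *Condition (A4) holds.*

*Proof.* By (4.5), a segment from $\Omega$ to $x^0\in\Delta$ has finite length. So there is $q\in N$ with $\mu(q)=x^0$.

Lemmas 4.1 and 4.4 describe the same orthant. Hence their first $k$ coordinates agree up to order and positive factors. In both systems $H(x_a,x_a)/x_a\to2$ along the segment, so the factors are $1$. Now apply Lemma 4.1 (1), recalling that $p\in P$ was arbitrary. ∎

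## 5. Existence and classification

**Theorem 5.1.** *For admissible data, the metric completion of $(B\times P,g)$ is a smooth Kähler manifold. The space $\mathcal F$ of Proposition 1.6 extends to it and makes it a Kähler-Liouville manifold.*

*Proof.* Form $M$ from $\Delta\times P$ as follows. Over each $x\in\Delta$, divide $P$ by the torus generated by the $Y_L$, where $L$ runs over the facet functions vanishing at $x$.

*Smoothness.* Take $x^0$ and coordinates as in Lemma 4.4. By (A4), the corresponding torus $T^k$ acts freely on $P$. The part of $M$ over a neighbourhood of $x^0$ is identified with an open subset of the vector bundle
$$P\times_{T^k}(\mathbf C^k\times\mathbf R^{m-k})\longrightarrow P/T^k.\tag{5.1}$$
The identification sends $[p,z,x_{k+1},\dots,x_m]$ to $\bigl(x,\exp(\sum_{a\le k}\arg z_a\,Y_{x_a})p\bigr)$, where $x_a=|z_a|^2/2$ for $a\le k$. These charts are smoothly compatible, and the complement of $B\times P$ is thin.

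For $a\le k$, the form $\theta_a$ pulls back to $\theta_a+d\arg z_a$. So $x_a\theta_a$ and $dx_a\wedge\theta_a$ are smooth. The form $dx_a^2/2x_a+2x_a\theta_a^2$ becomes $|dz_a+\sqrt{-1}z_a\theta_a|^2$.

Let $g_0$ be given by (1.7) with $H_0^{-1},H_0$ in place of $G,H$. Then $\omega$ and $g_0$ are smooth and nondegenerate in the chart. By (4.5),
$$g=g_0+S(dx,dx)+S'(H_0\theta,H_0\theta)\tag{5.2}$$
is smooth as well. By continuity $g$ is compatible with $\omega$, hence nondegenerate, and it is Kähler. The elements of $\mathcal F$ extend by Lemma 0.1 and keep the properties (1)–(5).

*Completeness.* It suffices to show that every curve of finite length in $B\times P$ converges in $M$. We first show that $\mu$ converges in $\Delta$, working upwards in the forest.

Suppose that $u_\alpha$ has a positive limit. Then the curve has finite $G_\alpha$-length. For $i\in\alpha$ we have $|p_\alpha'(h_i)|\ge\delta_i(h_i)$, where
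$$\delta_i(t)=\prod_{j\in\alpha-\{i\}}\operatorname{dist}(t,J_j).$$
So $h_i$ has a limit $c_i\in[-\infty,\infty]$, and $\int\sqrt{\delta_i/|\Theta_i|}\,dt$ converges at $c_i$.

If $c_i=c_j$ for some $j\ne i$, then (A2) gives $c_i\in J_i$. Otherwise $|p_\alpha'(h_i)|\ge\text{const}\cdot(1+|h_i|)^{|\alpha|-1}$ along the tail of the curve, and (A1) gives $c_i\in J_i$.

If instead $u_\alpha\to0$, then $\alpha$ is collapsing. Its intervals are compact, so $v_\alpha\to0$.

Thus $\mu$ tends to a point $x^0\in\Delta$. Over a compact neighbourhood of $x^0$, (5.2) gives $g\le Cg_0$. Both metrics are compatible with $\omega$, so also $g\ge C^{-1}g_0$. There $g_0$ is uniformly equivalent to the connection metric on the bundle (5.1), which is complete. Hence the curve converges. ∎

**Theorem 5.2.** *Every Kähler-Liouville manifold that is simply connected or of type (A) is isomorphic to one of the manifolds of Theorem 5.1. Hence every Kähler-Liouville manifold is covered by one of them.*

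*Those of type (A) are exactly the ones obtained when every maximal node has at least two elements. In that case $P=\mathfrak k/2\pi\Lambda$. The data are then unique up to renumbering and an affine change of the variable $t$ at each node.*

*Proof.* By Propositions 3.1, 3.2, 4.2, 4.3 and 4.5, we have $M^1=B\times P$ with admissible data. Since $M-M^1$ is thin, $M$ is the metric completion of $M^1$. So $M$ is isometric to the manifold of Theorem 5.1. An isometry is smooth, and this one preserves $I$ and $\mathcal F$ by continuity.

The description of type (A) follows from (S3). For uniqueness, note that the $\kappa_{ij}$ determine the forest. They also determine the forms
$$\frac{dh_k}{h_i-h_k},\qquad\frac{dh_k}{e_\beta-h_k}\qquad(i,k\in\alpha,\ i\neq k,\ \beta\in\mathfrak n(\alpha)).$$
Let $\tilde h$ be a second choice. If $|\alpha|\ge2$, the first forms give $d\tilde h_k/dh_k=d\tilde h_i/dh_i$, so this ratio is constant. If $|\alpha|=1$, the second forms give the same conclusion. In both cases the $h_i$ and $e_\beta$ undergo a common affine substitution. The $\Theta_i$ and $\Lambda$ are determined by these. ∎

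**Example 5.3.** Take a single node with $n\ge2$, and let at most $n$ distinct ends belong to the intervals. The $Y_L$ are independent by Vandermonde's formula, so (A4) holds for the group $\Lambda$ that they generate. Thus any functions satisfying (A1) and (A2) give a complete manifold of type (A). The intervals may be unbounded or separated by gaps.

## 6. The compact case

A *tower* over a complex manifold is obtained by repeatedly taking the projectivization of a direct sum of holomorphic line bundles. Towers over a point, also called generalized Bott manifolds, are projective toric varieties.

**Theorem 6.1.** *Let $(M,\mathcal F)$ be a compact Kähler-Liouville manifold. Its universal covering $\tilde M$ is a tower over a product of at most $r$ simply connected Riemann surfaces. The following are equivalent:*

1. *$\pi_1(M)$ is finite;*
2. *$M$ is a toric variety;*
3. *$M$ is a tower over a point.*

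*They hold whenever $M$ is of type (A).*

*Proof.* Apply Theorem 5.2 to $\tilde M$. The potentials of Theorem 2.1 come from $M$, so their joint image is compact. Following the $h_i$-lines to their ends, we see that the corresponding $J_i$ are compact. The nodes made toric in Proposition 3.2 are collapsing, so their intervals are compact too.

Hence $\Delta$ is a simple compact polytope. Condition (A4) at a vertex shows that $\Lambda_p$ is a lattice $\Lambda$ independent of $p$. So $P$ is a principal bundle for the torus $T=\mathfrak k/2\pi\Lambda$ over a complete manifold $S$, and
$$\tilde M=P\times_TV.$$
Here $V$ is the toric Kähler manifold with polytope $\Delta$, obtained by deleting the free nodes. The curvature $d\theta$ has type $(1,1)$, so this is a holomorphic bundle with structure group $T^{\mathbf C}$. The manifold $S$ is simply connected, hence a product of surfaces by de Rham's theorem.

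Let $\alpha$ be a toric node that is not collapsing. Then $u_\alpha>0$ on $\Delta$. A connected component of $\bigcup_{i\in\alpha}J_i$ consists of $l$ intervals with $l+1$ ends. Any $l$ of the corresponding functions $L_{\alpha,c}$ have a common zero, but all $l+1$ do not.

Whenever $c$ is the constant of a child, replace $L_{\alpha,c}$ by its summands $L_a$ from (4.7). In this way the facets of $\Delta$ are divided into disjoint groups, one for each such component. A set of facets has a common point exactly when it contains no entire group.

So the primitive collections of the fan of $V$ are pairwise disjoint. By Batyrev's theorem [6, §4], a smooth complete toric variety with this property is equivariantly a tower over a point. Therefore $\tilde M$ is a tower over $S$.

If $\pi_1(M)$ is finite, then $S$ is a product of projective lines, and $\tilde M$ is a tower over a point. It has $\chi(\mathcal O)=1$. This number is multiplicative under finite coverings, so $M=\tilde M$. Thus (1) implies (3). The implications (3) ⇒ (2) ⇒ (1) are standard. For type (A), $S$ is a point, so $\tilde M$ is compact and (1) holds. ∎

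**Example 6.2.** Take $\alpha=\{1\}\prec\beta=\{2,3\}$ and $e_\beta=0$, with
$$J_1=[0,1],\qquad\Theta_1=2t(1-t),$$
$$J_2=[0,1],\qquad J_3=[1,2],\qquad\Theta_2=\Theta_3=-2t(t-1)(t-2).$$
There are four facet functions, and their sum is $1$. The data are admissible with the lattice that they generate. By (4.7), $G=\sum dL^2/2L$. So $M$ is $\mathbf CP^3$ with the Fubini-Study metric.

This manifold is of type (A), and its forest has two nodes. Yet $u_\beta=h_1$ vanishes at a point, and $b_2(M)=1$. Hence Theorem 3.1 (1) of the preprint [13], and the bundle structure that it attaches to $\{\alpha\}$, require collapsing nodes to be excluded. The conclusion that a compact manifold of type (A) is a toric variety holds without that restriction, by Theorem 6.1.
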